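\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Measurable rigidity of one-frequency cocycles]
{Measurable rigidity of one-frequency cocycles not homotopic to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

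\begin{abstract}
Avila and Krikorian proved that a smooth or analytic one-frequency
$\SL(2,\R)$ cocycle of non-zero degree which is $L^2$-conjugate to rotations
is smoothly or analytically conjugate to rotations. We determine how much
integrability this rigidity requires. In the analytic case none is
needed: a measurable conjugacy suffices. In the $C^\infty$ case it suffices
that the conjugacy be in $L^p$ for some $p>0$, and in the $C^r$ case an
$L^{2/r}$ conjugacy yields a continuous one. This holds for every irrational
frequency, and for almost every frequency both conditions are optimal. We
also show that a zero Lyapunov exponent is not enough: for every irrational
frequency and every degree there are analytic cocycles with zero exponent
which are neither premonotonic nor measurably conjugate to rotations.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

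Let $\T=\R/\Z$. A frequency $\alpha\in\R$ and a map $A\in C^0(\T,\SL(2,\R))$
determine the \emph{cocycle} $(\alpha,A):(x,v)\mapsto(x+\alpha,A(x)v)$. We
write $A_k(x)=A(x+(k-1)\alpha)\cdots A(x)$, and
\[
L(\alpha,A)=\lim_{k\to\infty}\frac1k\int_\T\ln\|A_k(x)\|\,dx
\]
for the Lyapunov exponent. Let $R_\theta$ be the rotation of angle
$2\pi\theta$. The degree $\deg A$ is the integer $d$ such that $A$ is
homotopic to $x\mapsto R_{dx}$.

A measurable map $B:\T\to\SL(2,\R)$ is a \emph{conjugacy to rotations} if
\begin{equation}\label{conj}
B(x+\alpha)A(x)B(x)^{-1}\in\SO(2,\R)\quad\text{for almost every }x.
\end{equation}
Equivalently, $m=B^{-1}\cdot i$ is an \emph{invariant section} with values in
the upper half plane $\HH$, that is, $A(x)\cdot m(x)=m(x+\alpha)$. We speak
of an $L^p$-conjugacy if $\int\|B\|^p<\infty$, where $0<p<\infty$. By
Poincar\'e recurrence, \eqref{conj} implies $L(\alpha,A)=0$.

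Avila and Krikorian \cite{AK2} discovered that cocycles of non-zero degree are
very rigid. They call a $C^1$ map $A$ \emph{monotonic} if the argument of
$A(x)v$ has non-vanishing derivative in $x$ for every $v\neq0$, and they call
a cocycle \emph{premonotonic} if one of its iterates is $C^1$-conjugate to a
monotonic one. For $r=\infty,\omega$ and $\alpha$ irrational, they show that
a $C^r$ cocycle of non-zero degree is $C^r$-conjugate to rotations in two
situations:
\begin{itemize}
\item if it is premonotonic and $L=0$ (local rigidity, \cite[Theorem 1.1]{AK2});
\item if it is $L^2$-conjugate to rotations (global rigidity,
\cite[Theorem 1.8]{AK2}).
\end{itemize}
The second statement extends a theorem of Krikorian \cite{K}, who assumed
bounded products and an arithmetic condition. The $L^2$ hypothesis is the
source of the a priori bounds for renormalization in \cite{AK1,AK2}.

Our aim is to locate the point, between the existence of an $L^2$-conjugacy
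and the vanishing of $L$, at which global rigidity breaks down. The answer
depends on the regularity of the cocycle.

\subsection{Rigidity}

For non-integer $r$, $C^r$ denotes the usual H\"older class.

\begin{thm}\label{rigid}
Let $\alpha\in\R\setminus\Q$ and $\deg A\neq0$.
\begin{enumerate}
\item If $A$ is analytic and $(\alpha,A)$ is measurably conjugate to
rotations, then it is analytically conjugate to rotations.
\item If $A$ is $C^\infty$ and $(\alpha,A)$ is $L^p$-conjugate to rotations
for some $p>0$, then it is $C^\infty$-conjugate to rotations.
\item If $A$ is $C^r$, $1<r<\infty$, and $(\alpha,A)$ is $L^{2/r}$-conjugate
to rotations, then it is $C^0$-conjugate to rotations.
\end{enumerate}
\end{thm}

In all three cases the cocycle is then premonotonic, by
\cite[Theorem 3.11]{AK2}.

The proof also gives information in degree zero. For analytic $A$, recall
Avila's \emph{acceleration} \cite{A1},
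\[
\omega(\alpha,A)=\lim_{y\to0+}
\frac{L(\alpha,A(\cdot+iy))-L(\alpha,A)}{2\pi y}.
\]

\begin{cor}\label{accel}
Let $\alpha\in\R\setminus\Q$ and let $A$ be analytic, of any degree. If
$\omega(\alpha,A)\neq|\deg A|$, then $(\alpha,A)$ is not measurably conjugate
to rotations. Moreover, for almost every $x$, $\|A_k(x)\|\to\infty$ as
$k\to\infty$ along a set of density one.
\end{cor}

This applies, for instance, to every critical energy of a one-frequency
Schr\"odinger operator, since there $L=0$, $\omega>0$ and the degree is zero.

\subsection{The integrability threshold}

Let $\|\cdot\|_\T$ be the distance to $\Z$. An irrational $\alpha$ is of
\emph{Roth type} if, for every $\epsilon>0$, we have
$\|j\alpha\|_\T\geq j^{-1-\epsilon}$ for all large $j$. Almost every $\alpha$
has this property. For such frequencies the hypotheses in items (2) and (3)
above are optimal.

\begin{thm}\label{sharp}
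Let $\alpha$ be of Roth type and let $d\in\Z$.
\begin{enumerate}
\item If $1<r<\infty$ and $0<p<2/r$, there is a $C^r$ cocycle $(\alpha,A)$ of
degree $d$ which is $L^p$-conjugate, but not $C^0$-conjugate, to rotations.
\item Let $\Phi:[1,\infty)\to[1,\infty)$ be non-decreasing, with
$\ln\Phi(t)=o(\ln t)$ as $t\to\infty$. There is a $C^\infty$ cocycle
$(\alpha,A)$ of degree $d$ which has a conjugacy to rotations with
$\int\Phi(\|B\|)<\infty$, but no continuous one.
\end{enumerate}
\end{thm}

\subsection{Zero Lyapunov exponent}

In the analytic case one could hope for a statement containing both the local
and the global theorem, namely that $L=0$ and $\deg A\neq0$ imply conjugacy
to rotations. The closest known result is due to Xia and Xu \cite{XX}.
Answering a question from \cite{A1}, they prove that $\omega\geq|\deg A|$,
and that in non-zero degree equality characterizes premonotonicity. Hence
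$L=0$ and $\omega=|\deg A|\neq0$ imply analytic conjugacy to rotations. This
leaves the case where $L=0$ and $\omega>|\deg A|>0$. We show that it does
occur, at every irrational frequency.

\begin{thm}\label{critical}
Let $\alpha\in\R\setminus\Q$ and let $d,w$ be integers with $w>|d|$. There is
$A\in C^\omega(\T,\SL(2,\R))$ of degree $d$, holomorphic in $|\Im z|<1$, with
\[
L(\alpha,A(\cdot+iy))=2\pi w|y|,\qquad |y|<1.
\]
In particular $L(\alpha,A)=0$, but $(\alpha,A)$ is neither premonotonic nor
measurably conjugate to rotations.
\end{thm}

Thus premonotonicity cannot be removed from the local rigidity theorem, and
the measurable conjugacy in Theorem \ref{rigid}(1) cannot be replaced by the
condition $L=0$.

\begin{rem}
We do not know whether global rigidity holds with several frequencies, even
under the $L^2$ hypothesis. We also do not know whether Theorem \ref{sharp}
holds for every irrational $\alpha$.
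\end{rem}

\subsection{Structure of the paper}

In section \ref{sec:bounds} we obtain a priori bounds for rescaled iterates.
For analytic cocycles they come from subharmonicity: at most points of the
circle, $\ln\|A_k\|$ is not much smaller than its average over a complex
circle of radius $1/k$. For $C^r$ cocycles we apply this to polynomial
approximations of $A$. To control their growth, we extend $B$ to a
holomorphic map on the upper half plane, up to a unitary factor. The exponent
$2/r$ arises when the approximation errors are summed over dyadic scales.

In section \ref{sec:ren} we deduce Theorem \ref{rigid} and Corollary
\ref{accel}. Here we follow \cite{AK2}: the limits of renormalization are
monotonic, so the local theorem applies. The identification of these limits
through the growth of entire functions is also taken from \cite{AK2}; compare
\cite{ALS}.

In section \ref{sec:sharp} we prove Theorem \ref{sharp}. The construction is
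inductive, and uses the growth created at one step to amplify a small
perturbation at the next. It is in the spirit of Young \cite{Y} and Wang--You
\cite{WY}, but does not use their estimates.

In section \ref{sec:crit} we prove Theorem \ref{critical}. We write down
examples with rational frequency, modeled on Chambers' formula for the
critical almost Mathieu operator, and conjugate them into a compact set.
Holomorphic conjugacies of controlled size on a strip play a related role in
Avila's proof of the Almost Reducibility Conjecture \cite{A2}.

An appendix recalls a standard criterion for the existence of invariant
sections.

\section{A priori bounds}\label{sec:bounds}

In this section and the next, $\alpha$ is irrational, $B$ satisfies
\eqref{conj}, and we assume that
\begin{equation}\label{hyp}
A\text{ is analytic},\qquad\text{or}\qquad
A\in C^r,\ \ 1<r<\infty,\ \text{ and }\int_\T\|B\|^{2/r}<\infty.
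\end{equation}
The degree is arbitrary. A function $F$ is \emph{real-symmetric} if
$F(\bar z)=\overline{F(z)}$. We will often use that $\ln^+\|F\|$ is
subharmonic when $F$ is a holomorphic matrix function, and that the mean of a
$1$-periodic subharmonic function over $\Im z=y$ is convex in $y$.

\subsection{Spectral factorization}

We need the following theorem of Wiener and Masani \cite{WM}. If $H$ is an
integrable, positive definite matrix function on $\partial\D$, and $\ln\det H$
is integrable, then $H=G_0^*G_0$ almost everywhere, where $G_0$ belongs to the
Hardy space $H^2$ and $\det G_0$ is outer.

\begin{lemma}\label{factor}
Let $W:\partial\D\to\GL(2,\C)$ be measurable, with $|\det W|=1$ and
$\ln\|W\|\in L^1$. There is a holomorphic map $G:\D\to\SL(2,\C)$ such that
$\ln\|G\|$ is at most the Poisson integral of $\ln\|W\|$, and whose
non-tangential limits make $GW^{-1}$ unitary almost everywhere. Two bounded
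maps with these properties differ by a constant left factor in $\SU(2)$.
\end{lemma}

\begin{proof}
Factor $W^*W/\|W\|^2=G_0^*G_0$. Then $\|G_0\|\leq1$ on $\partial\D$, hence in
$\D$. Multiply $G_0$ by the scalar outer function of modulus $\|W\|$. The
determinant of the product is outer with unimodular boundary values, so it is
constant. After multiplication by a unimodular scalar we obtain $G$.

If $G_1$ and $G_2$ are bounded solutions, then $\|G_1G_2^{-1}\|\leq1$ in $\D$.
So the holomorphic map $G_1G_2^{-1}$ takes values in $\SU(2)$, and is
constant.
\end{proof}

\subsection{Holomorphic approximation}

Fix real numbers $N_n\to\infty$ and integers $1\leq k_n\leq N_n$.

\begin{prop}\label{approx}
There are a constant $C$, numbers $h_n>0$ with $N_nh_n\to\infty$, and
$1$-periodic real-symmetric matrix functions $F_n$, holomorphic near
$\{|\Im z|\leq h_n\}$, such that
\begin{equation}\label{growth}
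\int_\T\ln^+\|F_n(x+ih_n)\|\,dx\leq CN_nh_n,
\end{equation}
and such that the functions
\begin{equation}\label{error}
e_n(x)=\sup_{t\in\R,\ |t-x|\leq h_n/4}
\Big(\|A_{k_n}(t)-F_n(t)\|+h_n\|A_{k_n}'(t)-F_n'(t)\|\Big)
\end{equation}
tend to $0$ in measure on $\T$.
\end{prop}

If $A$ is analytic, we take $F_n=A_{k_n}$ and let $h_n$ be a small constant.
For the rest of this subsection we assume the second alternative in
\eqref{hyp}, and put $p=2/r$.

By Jackson's theorem, there are real matrix-valued trigonometric polynomials
$P^j$, $j\geq0$, of degree at most $2^j$, with $\|A-P^j\|_{C^0}=O(2^{-jr})$.
They need not have determinant one. Applying Bernstein's inequalities to
$P^{j+1}-P^j$, we find $C_0$ such that
\begin{align}
\|A-P^j\|_{C^0}+2^{-j}\|(A-P^j)'\|_{C^0}&\leq C_0 2^{-jr},\label{jack1}\\
\|P^{j+1}(z)-P^j(z)\|&\leq C_0 2^{-jr},\qquad|\Im z|\leq2^{-j}.\label{jack2}
\end{align}

Apply Lemma \ref{factor} to $B$, in the variable $e^{2\pi iz}$. This gives a
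$1$-periodic holomorphic map $G:\HH\to\SL(2,\C)$ such that $GB^{-1}$ is
unitary almost everywhere on $\R$, and
\begin{equation}\label{gbound}
0\leq g(x+iy):=\ln\|G(x+iy)\|\leq(\PP_y*\ln\|B\|)(x).
\end{equation}
Here $\PP_y$ is the periodic Poisson kernel. Define subharmonic functions on
$\HH$ by
\[
u_j(z)=\ln^+\|G(z+\alpha)P^j(z)G(z)^{-1}\|,
\]
and let $I_j(y)=\int_\T u_j(x+iy)\,dx$.

\begin{lemma}\label{key}
$\kappa:=\sup_j2^jI_j(2^{-j})<\infty$.
\end{lemma}

\begin{proof}
Let $T(x)=\|B(x)\|\,\|B(x+\alpha)\|$ and
$\eta_j=\int_\T\ln(1+C_02^{-jr}T)\,dx$. Since
$\ln(1+s)\leq C\min\{s,s^{1/(2r)}\}$ and $r>1$, splitting the sum at
$2^j=T^{1/r}$ gives $\sum_j2^j\ln(1+C_02^{-jr}T)\leq CT^{1/r}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{sum}
\sum_j2^j\eta_j\leq C\int_\T\|B\|^{2/r}<\infty.
\end{equation}

By \eqref{conj} and \eqref{jack1}, the boundary values of $u_j$ are at most
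$\ln(1+C_02^{-jr}T)$. For fixed $j$ and $0<y\leq1$, \eqref{gbound} bounds
$u_j(\cdot+iy)$ by a constant plus $\PP_y*\ln T$, so these functions are
uniformly integrable. Hence $I_j(0+)\leq\eta_j$, and convexity gives
\begin{equation}\label{half}
I_j(2^{-j-1})\leq\tfrac12I_j(2^{-j})+\tfrac12\eta_j.
\end{equation}
Next, $\ln^+\|X+Y\|\leq\ln^+\|X\|+\ln(1+\|Y\|)$ for any matrices $X,Y$. So at
height $y=2^{-j-1}$, by \eqref{jack2}, \eqref{gbound} and Jensen's inequality,
\[
u_{j+1}-u_j\leq\ln\big(1+C_02^{-jr}e^{\PP_y*\ln T}\big)
\leq\PP_y*\ln(1+C_02^{-jr}T).
\]
Integrating and using \eqref{half}, we get
\[
2^{j+1}I_{j+1}(2^{-j-1})\leq2^jI_j(2^{-j})+3\cdot2^j\eta_j.
\]
The lemma follows from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Fix $\rho\geq1$. For large $n$, choose $h=2^{-j}$ with $\rho\leq N_nh<2\rho$.
Write $k=k_n$ and $P=P^j$, denote by $P_l$ the iterates of $P$ over $\alpha$,
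and take $F_n=P_k$, $h_n=h$. We will prove \eqref{growth} with $C$ independent
of $\rho$, and that $e_n\to0$ in measure for each fixed $\rho$. The
proposition then follows by letting $\rho$ tend to infinity slowly enough
with $n$.

Let $U(z)=\sum_{l=0}^{k-1}u_j(z+l\alpha)$. By Lemma \ref{key}, its mean over
$\Im z=h$ is at most $\kappa kh$. For $0\leq l\leq l'\leq k$ and $\Im z=h$,
\begin{equation}\label{top}
\ln^+\|P_{l'-l}(z+l\alpha)\|\leq g(z+l\alpha)+g(z+l'\alpha)+U(z).
\end{equation}
So the left hand side of \eqref{growth} is at most
$2\int\ln\|B\|+\kappa N_nh$. As $N_nh\geq1$, this proves \eqref{growth}.

For a continuous periodic function $f$ on $\Im z=h$, let $\Pi f$ be the
bounded harmonic function on $|\Im z|<h$ with boundary value $f(t+ih)$ at both
points $t\pm ih$. The operator $\Pi$ is given by integration against
probability measures, and it commutes with real translations. In particular,
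the mean of $\Pi f$ over $\T$ is the mean of $f$. If $f\geq0$, $x\in\R$ and
$|z-x|\leq h/2$, then $\Pi f(z)\leq3\Pi f(x)$ by Harnack's inequality. Put
\[
f_h=\Pi(e^{pg}),\qquad
W_l(x)=e^{3\Pi U(x)/2}\big(3f_h(x+l\alpha)\big)^{1/p}.
\]
The left hand side of \eqref{top} is subharmonic and invariant under
$z\mapsto\bar z$, and $e^{\Pi g}\leq f_h^{1/p}$ by Jensen's inequality. So the
maximum principle gives
\begin{equation}\label{blocks}
\|P_{l'-l}(z+l\alpha)\|\leq W_l(x)W_{l'}(x),\qquad|z-x|\leq h/2.
\end{equation}

Write $A=P+E$ on $\R$ and expand $A_k(t)-P_k(t)$, where $|t-x|\leq h/4$.
Consider the term with $s\geq1$ factors $E$, at times $l_1<\dots<l_s$. By
\eqref{jack1} and \eqref{blocks}, its norm is at most
\[
W_0W_k\prod_{i=1}^sC_0h^rW_{l_i}W_{l_i+1}.
\]
By \eqref{jack1} and Cauchy's estimate for the $s+1$ blocks of factors $P$,
its derivative is at most $(5s+4)h^{-1}$ times this quantity. Since
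$5s+5\leq10^s$, summation gives
\begin{equation}\label{esum}
e_n\leq W_0W_k\Big(\exp\Big(10C_0h^r\sum_{l=0}^kW_l^2\Big)-1\Big).
\end{equation}

By \eqref{gbound}, $e^{pg}\leq\PP_h*\|B\|^p$ on $\Im z=h$. Hence
$\int_\T f_h\leq\int_\T\|B\|^p$. Splitting $\|B\|^p$ into a bounded part and a
part of small integral, we also get $\sup f_h=o(h^{-1})$. Therefore
$\int_\T f_h^r=o(h^{1-r})$, and
\[
\int_\T h^r\sum_{l=0}^kf_h(x+l\alpha)^{r}\,dx=o(kh)=o(1).
\]
Moreover $\int_\T\Pi U\leq2\kappa\rho$. Recalling that $2/p=r$, we see that
$W_0$ and $W_k$ are bounded in probability, while $h^r\sum W_l^2\to0$ in
measure. By \eqref{esum}, $e_n\to0$ in measure.
\end{proof}

\subsection{Limits of rescaled iterates}

\begin{prop}\label{limits}
Assume also that $\|k_n\alpha\|_\T\to0$. For large $n$ there are sets
$X_n\subset\T$, of measure at least $2/3$, with the following property. For
any choice of $x_n\in X_n$, the sequence $B(x_n)$ is bounded, and the maps
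\[
t\mapsto B(x_n)A_{k_n}(x_n+t/N_n)B(x_n)^{-1}
\]
form a precompact sequence in $C^1_\loc(\R)$ whose limits have the form
$t\mapsto R_{at+b}$, with $a,b\in\R$. If $A$ is analytic, the same holds for
locally uniform convergence in $\C$.
\end{prop}

\begin{proof}
Let $v_n=\ln^+\|F_n\|$, with $F_n$ as in Proposition \ref{approx}. The mean
$V_n(y)$ of $v_n$ over $\Im z=y$ is non-negative, even and convex. By
\eqref{growth},
\[
V_n(y)-V_n(0)\leq CN_n|y|,\qquad|y|\leq h_n.
\]
For $\rho\in\{1,2,4,\dots\}$ with $\rho\leq N_nh_n$, let
\[
D_{n,\rho}(x)=\int_0^1v_n\big(x+\rho e^{2\pi i\theta}/N_n\big)\,d\theta-v_n(x).
\]
This is non-negative by subharmonicity, and $\int_\T D_{n,\rho}\leq C\rho$ by
the previous inequality. So $D_n=\sum_\rho\rho^{-3/2}D_{n,\rho}$ is bounded in
$L^1$. Since $v_n\geq0$, comparison with its Poisson integral on the disk of
radius $\rho/N_n$ about $x$ gives
\begin{equation}\label{disk}
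v_n(x+\zeta/N_n)\leq3\big(v_n(x)+\rho^{3/2}D_n(x)\big),\qquad|\zeta|\leq\rho/2.
\end{equation}

Translations act continuously for convergence in measure, so
\[
c_n(x)=\sum_{l\in\{0,k_n\}}\int_0^1
\min\big\{1,\|B(x+l\alpha+t/N_n)-B(x)\|\big\}\,dt
\]
tends to $0$ in $L^1$. Also, $\|A_{k_n}(x)\|\leq\|B(x)\|\,\|B(x+k_n\alpha)\|$
almost everywhere. Thus, if $K$ is large and $\epsilon_n\to0$ slowly, the set
\[
X_n=\{\|B\|\leq K,\ \|A_{k_n}\|\leq K,\ D_n\leq K,\ e_n+c_n\leq\epsilon_n\}
\]
has measure at least $2/3$ for large $n$.

Let $x_n\in X_n$. Then $v_n(x_n)$ is bounded. By \eqref{disk} and Montel's
theorem, every subsequence has a further subsequence along which
$B(x_n)F_n(x_n+\zeta/N_n)B(x_n)^{-1}$ converges locally uniformly to an entire
function $F$ with $\ln^+\|F(\zeta)\|=O(1+|\zeta|^{3/2})$. Since
$e_n(x_n)\to0$ and $N_nh_n\to\infty$, the maps in the statement converge to
$F$ in $C^1_\loc(\R)$. In the analytic case they coincide with the functions
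just considered.

By \eqref{conj} and $c_n(x_n)\to0$, we have $F(t)\in\SO(2,\R)$ for
$0\leq t\leq1$. By analytic continuation,
$F=\left(\begin{smallmatrix}c&-s\\s&c\end{smallmatrix}\right)$ with
$c^2+s^2=1$ on $\C$. The entire function $c+is$ has no zeros, has order at
most $3/2$, and has modulus one on $\R$. By Hadamard's theorem it equals
$e^{2\pi i(a\zeta+b)}$ with $a,b$ real.
\end{proof}

\section{Renormalization and rigidity}\label{sec:ren}

\subsection{Renormalization}

We use the formalism of \cite{AK1} and \cite[\S4.1]{AK2}. We may assume
$0<\alpha<1$. Let $p_n/q_n$ be the continued fraction approximants of
$\alpha$, and let $\beta_n=(-1)^n(q_n\alpha-p_n)$ and
$\alpha_n=\beta_n/\beta_{n-1}$. For even $n$ and $x_*\in\T$, define maps on
$\R$ by
\begin{equation}\label{pair}
A^{(n,0)}(t)=A_{q_{n-1}}\big(x_*+\beta_{n-1}(t+1)\big)^{-1},\qquad
A^{(n,1)}(t)=A_{q_n}(x_*+\beta_{n-1}t).
\end{equation}
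A \emph{normalizing map} for $M:\R\to\SL(2,\R)$ is a continuous
$D:\R\to\SL(2,\R)$ with $D(t+1)M(t)D(t)^{-1}=\id$. If $D$ normalizes
$A^{(n,0)}$, then $A^{(n)}(t)=D(t+\alpha_n)A^{(n,1)}(t)D(t)^{-1}$ is
$1$-periodic, and $(\alpha_n,A^{(n)})$ is called a \emph{renormalization
representative}. We need three facts.
\begin{enumerate}
\item[(R1)] A $C^r$ map, $1\leq r\leq\infty$ or $r=\omega$, has a $C^r$
normalizing map. If $M_n\to\id$ in $C^1_\loc$, there are normalizing maps
tending to $\id$ in $C^1_\loc$ \cite[Lemma 4.1]{AK1}.
\item[(R2)] The normalizing maps of $A^{(n,0)}$ are obtained from any one of
them by left multiplication by $1$-periodic maps. For even $n$, all
representatives have degree $\deg A$ \cite[Appendix A]{AK1}.
\item[(R3)] A map $m:\R\to\HH$ is a $1$-periodic invariant section of
$(\alpha,A)$ if and only if $t\mapsto D(t)\cdot m(x_*+\beta_{n-1}t)$ is a
$1$-periodic invariant section of $(\alpha_n,A^{(n)})$.
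\end{enumerate}
The last fact holds because $(p_{n-1},q_{n-1})$ and $(p_n,q_n)$ form a basis
of $\Z^2$. Indeed, up to rescaling, the skew-products $(1,A^{(n,0)})$ and
$(\alpha_n,A^{(n,1)})$ over $\R$ then generate the same group as $(1,\id)$ and
$(\alpha,A)$.

We also use the local rigidity theorem, in the following form.

\begin{thm}[Avila--Krikorian]\label{local}
Let $\alpha'$ be irrational and let $A'\in C^r(\T,\SL(2,\R))$ be monotonic,
with $L(\alpha',A')=0$. If $r=\infty,\omega$, then $(\alpha',A')$ is
$C^r$-conjugate to rotations. If $1<r<\infty$, it is $C^0$-conjugate to
rotations.
\end{thm}

The first assertion is \cite[Theorem 3.1]{AK2}. The second is established at
the beginning of the proof of \cite[Theorem 3.9]{AK2}.

\subsection{Convergence of renormalization}

\begin{thm}\label{conv}
Assume \eqref{conj} and \eqref{hyp}, and let $d=\deg A$. Along a sequence of
even $n$, there are renormalization representatives $(\alpha_n,A^{(n)})$ such
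that $A^{(n)}$ converges in $C^1$ to $t\mapsto R_{dt+b}$, for some $b\in\R$.
\end{thm}

\begin{proof}
Apply Proposition \ref{limits} with $N_n=\beta_{n-1}^{-1}\geq q_n$, once with
$k_n=q_n$ and once with $k_n=q_{n-1}$. The two sets $X_n$ intersect, and we
take $x_*=x_n$ in the intersection. Along a sequence of even $n$ we have
$B(x_n)\to S$, $\alpha_n\to\alpha_\infty$ and
\[
SA^{(n,i)}(t)S^{-1}\to R_{a_it+b_i}\quad\text{in }C^1_\loc,\qquad i=0,1.
\]
Let $\psi(t)=a_0(t^2-t)/2+b_0t$ and $Q(t)=R_{-\psi(t)}S$. Then
$\psi(t+1)-\psi(t)=a_0t+b_0$, and $\psi(t+\alpha_\infty)-\psi(t)$ is affine.
So, for some $a,b\in\R$,
\begin{equation}\label{Qlim}
Q(t+1)A^{(n,0)}(t)Q(t)^{-1}\to\id,\qquad
Q(t+\alpha_n)A^{(n,1)}(t)Q(t)^{-1}\to R_{at+b}.
\end{equation}
By (R1), $A^{(n,0)}$ has a normalizing map $D_nQ$ with $D_n\to\id$ in
$C^1_\loc$. The corresponding representatives converge in $C^1$ to $R_{at+b}$.
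They are $1$-periodic and have degree $d$ by (R2), so $a=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Hypothesis \eqref{hyp} holds in all three cases; in case (2), use any finite
$r>\max\{1,2/p\}$. Since $d\neq0$, Theorem \ref{conv} gives a monotonic $C^1$
representative. By (R1) and (R2), it is conjugate by a periodic $C^1$ map to a
representative defined by a normalizing map as regular as $A$. Replace this
conjugacy by a $C^1$-close analytic one. Monotonicity is $C^1$-open, so we
obtain a monotonic representative which, together with its normalizing map, is
as regular as $A$.

By (R3) this representative has a measurable invariant section, so its
Lyapunov exponent vanishes. Theorem \ref{local} provides an analytic,
$C^\infty$ or continuous invariant section, according to the case. By (R3),
$(\alpha,A)$ has one too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{accel}]
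Suppose that $A$ is analytic and \eqref{conj} holds. We show that
$\omega=|d|$, where $d=\deg A$. The last assertion then follows from Lemma
\ref{tight}.

If $d\neq0$, the cocycle is analytically conjugate to $R_{dx+\phi(x)}$ with
$\phi$ real and periodic. Hence $L(\alpha,A(\cdot+iy))=2\pi|dy|$ for small $y$.

Let $d=0$. The limits \eqref{Qlim} hold locally uniformly in $\C$, with $a=0$.
Induce the cocycle $A(\cdot+i\beta_{n-1})$ on the interval
$x_n+\beta_{n-1}[0,1+\alpha_n)$. In the rescaled coordinate, the first return
is $t\mapsto t+\alpha_n$ on $[0,1)$, with matrix $A^{(n,1)}(t+i)$, and
$t\mapsto t-1$ on $[1,1+\alpha_n)$, with matrix $A^{(n,0)}(t-1+i)^{-1}$. After
conjugation by $Q(t+i)$, these matrices have norm $1+o(1)$. The mean return
time is the inverse of the length of the interval, so
$L(\alpha,A(\cdot+i\beta_{n-1}))=o(\beta_{n-1})$. Thus $\omega=0$.
\end{proof}

\section{Unbounded conjugacies}\label{sec:sharp}

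Here we prove Theorem \ref{sharp}. The cocycle will be a limit of cocycles
\[
A^n(x)=B_n(x+\alpha)^{-1}R_{dx}B_n(x)
\]
with $B_n$ smooth. We denote by $\RR_j(x)=R_{d(jx+j(j-1)\alpha/2)}$ the
iterates of $R_{dx}$.

For $v\in\R^2$ and $a\in\R$, define the shear $S_v(a)u=u+a\det(v,u)v$. Then
\begin{equation}\label{shear}
MS_v(a)M^{-1}=S_{Mv}(a),\qquad S_{\lambda v}(a)=S_v(\lambda^2a)
\end{equation}
for $M\in\SL(2,\R)$ and $\lambda\in\R$. If $e_1,e_2$ is the standard basis,
then $S_{e_1}(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$S_{e_2}(a)=\left(\begin{smallmatrix}1&0\\-a&1\end{smallmatrix}\right)$. For
$1\leq i\leq7$, let $v_i=e_2$ if $i$ is odd and $v_i=e_1$ if $i$ is even.

\subsection{The scales}

We define powers of two $\delta_n=e^{-\ell_n}$, and write
$\Delta_n=\ell_{n+1}-\ell_n$. Starting from a small $\delta_0$, let
$\delta_{n+1}$ be the largest power of two such that
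\begin{equation}\label{scales}
4\delta_{n+1}<\min_{1\leq j\leq84/\delta_n}\|j\alpha\|_\T,\qquad
\Delta_n\geq\sqrt{\ell_n}.
\end{equation}
Then $\ell_n\geq\ell_0+n$. Since $\alpha$ is of Roth type, we have
\begin{equation}\label{Delta}
\Delta_n=o(\ell_n),\qquad\sum_ne^{-c\Delta_n}<\infty\quad\text{for all }c>0.
\end{equation}
By decreasing $\delta_0$ we can make $\sum\delta_{n+1}/\delta_n$ as small as
we wish. We let $I_n=[-\delta_n,\delta_n]\subset\T$.

Let $s_n\geq2$ be numbers to be chosen later, and let $\Lambda_0=1$,
$\Lambda_{n+1}=s_n\Lambda_n$.

\subsection{The induction}

At stage $n$ we will have $B_n\in C^\infty(\T,\SL(2,\R))$ and integers
$0\leq t_1<\dots<t_7<T_n$, with the $t_i$ depending on $n$, such that
\begin{enumerate}
\item[(i)] the intervals $I_n+j\alpha$, $0\leq j\leq T_n$, are disjoint;
\item[(ii)] $B_n(x+t_i\alpha)^{-1}\RR_{t_i}(x)v_i=\Lambda_n^{-1}e_1$ for
$x\in I_n$ and $1\leq i\leq7$.
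\end{enumerate}
By \eqref{shear}, condition (ii) means that a shear along $v_i$ at time $t_i$
costs only a perturbation of $A^n$ which is $\Lambda_n^2$ times smaller.

For $n=0$, take $t_i=i-1$ and $T_0=7$. Then (i) holds if $\delta_0$ is small,
and we choose an $\SO(2,\R)$-valued $B_0$ satisfying (ii).

\begin{lemma}\label{step}
Given stage $n$, we can construct stage $n+1$ so that:
\begin{enumerate}
\item $B_{n+1}B_n^{-1}$ has norm at most $C_1s_n$, with $C_1\geq1$ absolute. It
is the identity outside a set $E_n$ consisting of seven intervals of length
$4\delta_{n+1}$ in each of the intervals in \textup{(i)}.
\item $A^{n+1}=A^nS_{e_1}(\tau_n)$, where
$\|\tau_n\|_{C^r}\leq C(r)s_n\Lambda_n^{-2}\delta_{n+1}^{-r}$ for every
$r\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is $1\leq q\leq12/\delta_n$ with
$\|q\alpha\|_\T\leq\delta_n/12$. By (i), $q>T_n$. Put $T_{n+1}=7q$ and
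$J=[-2\delta_{n+1},2\delta_{n+1}]$. By \eqref{scales}, the intervals
$J+j\alpha$, $0\leq j\leq T_{n+1}$, are disjoint. This gives (i) at stage
$n+1$. Also $J+lq\alpha\subset I_n$ for $0\leq l\leq6$. Let $E_n$ be the union
of the disjoint intervals
\[
J+(lq+j)\alpha,\qquad0\leq l\leq6,\quad0\leq j\leq T_n.
\]

Fix $l$, write $s=s_n$, and for $x\in J$ let
\[
(\xi(x),\eta(x))=s\,\RR_{lq}(x)v_{l+1}.
\]
As $x$ crosses $J$, this vector turns at constant speed through an angle
$O(|d|\delta_{n+1}/\delta_n)$, which we may assume to be less than $1/10$. So
at least one of $|\xi|,|\eta|$ is at least $s/2$ throughout $J$. Accordingly,
use one of the two formulas
\[
(a_1,a_2,a_3)=\Big(\frac{1-\eta}{\xi},\ \xi-1,\ -1\Big),\qquad
(a_1,a_2,a_3)=\Big(0,\ \frac{\xi-1}{\eta},\ -\eta\Big)
\]
on all of $J$. In both cases
\begin{equation}\label{steer}
S_{e_2}(a_1)S_{e_1}(a_2)S_{e_2}(a_3)e_1=(\xi,\eta).
\end{equation}
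Two of the $a_i$ are bounded by $4$, and the third by $2s$. Their derivatives
of order $m$ are at most $C(m)s\delta_{n+1}^{-m}$. Set $a_4=0$ and
$(a_5,a_6,a_7)=(-a_3,-a_2,-a_1)$.

Let $\chi(x)=\chi_0(x/\delta_{n+1})$, where $\chi_0:\R\to[0,1]$ is a fixed
smooth function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For
$0\leq j\leq T_n$, put
\[
c_j(x)=\prod_{i:\ t_i<j}S_{v_i}\big(\chi(x)a_i(x)\big),
\]
with $i$ increasing from left to right. The last three factors cancel the
first three. Hence $c_0=c_{T_n}=\id$, and $\|c_j\|\leq C_1s$ for all $j$.
Writing $x'=x+lq\alpha\in I_n$, define
\[
Z(x'+j\alpha)=\RR_j(x')c_j(x)\RR_j(x')^{-1}.
\]
Do this for each $l$, and put $Z=\id$ outside $E_n$. Then $B_{n+1}=ZB_n$ is
smooth and satisfies (1).

The new times are $lq+t_4$, $0\leq l\leq6$. For $x\in I_{n+1}$, \eqref{steer}
says that $c_{t_4}(x)^{-1}\RR_{lq}(x)v_{l+1}=s^{-1}v_4$. Therefore
\[
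B_{n+1}(x'+t_4\alpha)^{-1}\RR_{lq+t_4}(x)v_{l+1}
=s^{-1}B_n(x'+t_4\alpha)^{-1}\RR_{t_4}(x')v_4=\Lambda_{n+1}^{-1}e_1,
\]
which is (ii) at stage $n+1$.

Finally, let $y=x'+j\alpha$ with $0\leq j<T_n$, and let
$M=B_n(y)^{-1}\RR_j(x')$. Then
\[
A^n(y)^{-1}A^{n+1}(y)=M\,c_{j+1}(x)^{-1}c_j(x)\,M^{-1}.
\]
This is the identity unless $j=t_i$ for some $i$. In that case it equals
$S_{e_1}(-\Lambda_n^{-2}\chi(x)a_i(x))$, by (ii) and \eqref{shear}. At all
other points $y$ we have $Z(y)=Z(y+\alpha)=\id$, so $A^{n+1}(y)=A^n(y)$. This
proves (2) for integer $r$, and by interpolation for all $r$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

An interval of length $\delta_n$ meets at most two of the intervals in (i).
So $E_n$ has relative measure at most $56\delta_{n+1}/\delta_n$ in it. By the
Borel--Cantelli lemma, $B_n(x)$ is eventually constant for almost every $x$.
Let $B(x)$ be its limit. If $\sum\tau_n$ converges in $C^r$, then
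\[
A=\lim A^n=A^0S_{e_1}\Big(\sum_n\tau_n\Big)
\]
is $C^r$, has degree $d$, and satisfies $B(x+\alpha)A(x)B(x)^{-1}=R_{dx}$
almost everywhere.

We claim that such an $A$ is not $C^0$-conjugate to rotations. By (ii),
$\|B_n\|\geq\Lambda_n$ on an interval of length $2\delta_n$. The sets $E_m$,
$m\geq n$, cover a proportion at most $56\sum\delta_{m+1}/\delta_m<1$ of this
interval, and $B=B_n$ on the rest. So $B$ is not essentially bounded. On the
other hand, if there were a continuous invariant section, its hyperbolic
distance to $B^{-1}\cdot i$ would be an invariant function, hence constant
almost everywhere. Then $B$ would be essentially bounded, which proves the
claim.

Next we estimate the moments of $B$. Let $\Psi(t)=e^{\varphi(\ln t)}$, where
$\varphi:[0,\infty)\to[0,\infty)$ is concave. Then $\Psi$ is non-decreasing and
submultiplicative. Let $\tilde E_n$ be the union of the dyadic intervals of
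length $\delta_{n+1}$ which meet $E_n$. By Lemma \ref{step}(1),
\[
\Psi(\|B\|)\leq\Psi(1)\prod_n\big(1+\Psi(C_1s_n)1_{\tilde E_n}\big).
\]
On each dyadic interval of length $\delta_n$, the factors with index less than
$n$ are constant, and $\tilde E_n$ has relative measure at most
$100e^{-\Delta_n}$. Integrating one factor at a time, we get
\begin{equation}\label{moment}
\int_\T\Psi(\|B\|)\leq\Psi(1)\prod_n\big(1+100\,\Psi(C_1s_n)e^{-\Delta_n}\big).
\end{equation}
It remains to choose $s_n=e^{\gamma_n\Delta_n}$.

For item (1), take $\gamma_n=\gamma$ with $r/2<\gamma<1/p$. Then
$\ln\Lambda_n=\gamma(\ell_n-\ell_0)$. By \eqref{Delta} and Lemma
\ref{step}(2),
\[
\|\tau_n\|_{C^r}\leq e^{-(2\gamma-r+o(1))\ell_n},
\]
which is summable. For $\Psi(t)=t^p$, the product in \eqref{moment} converges
because $\sum e^{-(1-p\gamma)\Delta_n}<\infty$.

For item (2), let $\varphi$ be the least concave majorant of
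$u\mapsto\ln\Phi(e^u)$. Then $\Phi\leq\Psi$ and $\varphi(u)=o(u)$. Let
$\gamma_n\geq1$ tend to infinity so slowly that $\gamma_n\Delta_n=o(\ell_n)$
and, for large $n$,
\[
\varphi(\gamma_n\Delta_n+\ln C_1)\leq\Delta_n/2.
\]
The product in \eqref{moment} again converges. Moreover
$\ell_n^{-1}\ln\Lambda_n\to\infty$, so $\sum\|\tau_n\|_{C^r}<\infty$ for every
$r$. \qed

\section{Analytic cocycles with zero Lyapunov exponent}\label{sec:crit}

Fix integers $w>|d|$, and let $\Omega=\{|\Im z|<1\}$. Theorem \ref{critical}
will follow from its analogue for rational frequencies, once we have a bound
independent of the denominator.

\begin{prop}\label{rational}
For every rational $p/q$ there is a $1$-periodic real-symmetric holomorphic
map $A:\Omega\to\SL(2,\C)$ of degree $d$ such that $\|A\|\leq e^{2\pi(w+1)}$ on
$\Omega$, and $L(p/q,A(\cdot+iy))=2\pi w|y|$ for $|y|<1$.
\end{prop}

\subsection{Changing the degree}

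We conjugate a cocycle of rotations of degree $w$ by a matrix whose
determinant changes sign. This preserves the eigenvalues of the $q$-th
iterate, but reverses the sense of rotation on part of the circle.

Let $p/q$ be in lowest terms. Put $j=w-d$, so that $1\leq j\leq2w-1$, and let
\[
f(z)=\sin(\pi qz)\,\sin\Big(\pi qz-\frac{\pi j}{2w}\Big).
\]
This function is $1/q$-periodic, and its zeros are real and simple. In $\T$
they form two orbits of $x\mapsto x+p/q$, those of $0$ and of $j/(2wq)$. It is
negative on $(0,j/(2wq))$ and positive on $(j/(2wq),1/q)$.

Let $\theta=-wp(q-1)/(2q)$, so that
$\sum_{l=0}^{q-1}(w(x+lp/q)+\theta)=wqx$. At the zeros of $f$ this sum belongs
to $\frac12\Z$. We can therefore prescribe the values of a real trigonometric
polynomial $\psi$ along the two orbits in such a way that
\[
\phi(x):=wx+\theta+\psi(x+p/q)-\psi(x)\in\tfrac12\Z
\quad\text{whenever }f(x)=0.
\]
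Let $V=\left(\begin{smallmatrix}f&0\\0&1\end{smallmatrix}\right)R_\psi$ and
\begin{equation}\label{M}
M(z)=V(z+p/q)R_{wz+\theta}V(z)^{-1}=
\begin{pmatrix}\cos2\pi\phi&-f\sin2\pi\phi\\
f^{-1}\sin2\pi\phi&\cos2\pi\phi\end{pmatrix}.
\end{equation}
The singularities are removable. So $M$ is entire, $1$-periodic and
real-symmetric, and has determinant one.

The iterate $M_q$ over $p/q$ is given by the same matrix, with $wqz$ in place
of $\phi$. Its eigenvalues are $e^{\pm2\pi iwqz}$, so
\begin{equation}\label{LM}
L(p/q,M(\cdot+iy))=2\pi w|y|.
\end{equation}

To find the degree, follow the second column
$(-f(x)\sin2\pi wqx,\ \cos2\pi wqx)$ of $M_q(x)$. It crosses the horizontal
axis at the $2wq$ points $x=(2l+1)/(4wq)$ of $\T$. The crossing is
counterclockwise if $f(x)>0$ and clockwise if $f(x)<0$, and $f$ is negative at
exactly $jq$ of these points. So
\[
q\deg M=\deg M_q=\tfrac12\big((2w-j)q-jq\big)=qd.
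\]

\subsection{A uniform bound}

\begin{proof}[Proof of Proposition \ref{rational}]
On $\partial\Omega$ let $W=|f|^{1/2}V^{-1}$. This function is continuous,
$1$-periodic and real-symmetric, and $|\det W|=1$. Transfer Lemma \ref{factor}
to $\Omega$ by a conformal map. We obtain a bounded holomorphic
$G:\Omega\to\SL(2,\C)$ such that $|f|^{-1/2}GV$ is unitary almost everywhere
on $\partial\Omega$. After left multiplication by an element of $\SU(2)$, we
may assume that $G(0)$ is positive definite.

The maps $\overline{G(\bar z)}$ and $G(z+1)$ solve the same problem, so each
differs from $G$ by a constant left factor in $\SU(2)$. For the first map this
factor is the identity, by uniqueness of the polar decomposition at $z=0$. So
$G$ is real-symmetric. The second factor is then real, and
$G(z+1)=R_\rho G(z)$ for some $|\rho|\leq1/2$.

Thus $B(z)=R_{-\rho z}G(z)$ is bounded, real-symmetric and $1$-periodic. Let
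\[
A(z)=B(z+p/q)M(z)B(z)^{-1}.
\]
It has the same degree as $M$, and the same Lyapunov exponents \eqref{LM}. By
\eqref{M} and the $1/q$-periodicity of $f$, its boundary values have the form
\[
R_{-\rho(z+p/q)}\,U_1\,R_{wz+\theta}\,U_2\,R_{\rho z}
\]
with $U_1,U_2$ unitary. Since $\|R_z\|=e^{2\pi|\Im z|}$, their norm is at most
$e^{2\pi(w+1)}$. As $A$ is bounded and holomorphic, the same bound holds in
$\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{critical}}

Apply Proposition \ref{rational} to a sequence of rationals tending to
$\alpha$. By Montel's theorem, a subsequence of the resulting maps converges,
uniformly on smaller strips, to a map $A$. The limit is $1$-periodic,
real-symmetric and $\SL(2,\C)$-valued, and has degree $d$.

The Lyapunov exponent, as a function on $\R\times C^\omega(\T,\SL(2,\C))$, is
continuous at every point with irrational frequency. This is due to Bourgain
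and Jitomirskaya \cite{BJ} for Schr\"odinger cocycles; for the general
statement see \cite[Theorem 1.5]{AJS}. Applying it on each line $\Im z=y$, we
get $L(\alpha,A(\cdot+iy))=2\pi w|y|$.

So $L(\alpha,A)=0$ and $\omega(\alpha,A)=w\neq|d|$. By Corollary \ref{accel},
the cocycle is not measurably conjugate to rotations. By
\cite[Theorem 1.1]{AK2}, it is therefore not premonotonic. \qed

\appendix

\section{Invariant sections}

The following standard fact was used in the proof of Corollary \ref{accel}.

\begin{lemma}\label{tight}
Let $\alpha\in\R\setminus\Q$. If $(\alpha,A)$ is not measurably conjugate to
rotations, then for almost every $x$, $\|A_k(x)\|\to\infty$ along a set of
density one.
\end{lemma}

\begin{proof}
Suppose the conclusion fails. Then there is $K$ such that
$\{k:\|A_k(x)\|\leq K\}$ has positive upper density for a set of $x$ of
positive measure. The action of the cocycle on $\T\times\HH$ preserves the
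product of Lebesgue measure and hyperbolic area. Denote by $D(z,\rho)$ the
open hyperbolic disk of center $z$ and radius $\rho$. By Birkhoff's theorem
for $\sigma$-finite measures, the averages of the indicator function of
$\T\times D(i,2\ln K+1)$ converge almost everywhere to an integrable invariant
function $g$. It is positive on a subset of $\T\times D(i,1)$ of positive
measure.

The measures $\nu_x$ on $\HH$ with density $g(x,\cdot)$ satisfy
$A(x)_*\nu_x=\nu_{x+\alpha}$. By ergodicity their mass is a positive constant,
which we normalize to one. For large $\rho$, the open set
\[
O_x=\{z\in\HH:\nu_x(D(z,\rho))>1/2\}
\]
is non-empty for a set of $x$ of positive measure. Since
$A(x)\cdot O_x=O_{x+\alpha}$, it is non-empty for almost every $x$. Its
diameter is at most $2\rho$. The center of the smallest closed disk containing
$O_x$ is a measurable invariant section.
\end{proof}

\end{document}
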